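\documentclass[12pt]{amsart}
\usepackage{geometry,enumerate,amssymb,amsmath}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{ass}{Assumption}[section]
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\wt}{\widetilde}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title[]{Identification of duration and transformation models in which all coefficients are random}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper studies the model $h(Y)=A+B^TX$, where the increasing function $h$ and the joint distribution of the random coefficients $(A,B)$ are both unknown. We show that both are identified, up to location and scale, from regressors which vary in an arbitrarily small open set. It suffices that the outcome has full support and that the norm of $B$ is bounded above and away from zero. No smoothness of $h$ and no density or moment of $A$ is assumed. The lower bound can be relaxed when the model contains an analytic error. As a consequence, single spells with a short follow-up separate duration dependence from unobserved heterogeneity when the effects of the covariates on the hazard differ across individuals. We also show that identification can fail for bounded slopes with a positive density at zero and, in the hazard model, for slopes with Gaussian tails. Neither failure occurs when $h$ is known.
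\end{abstract}

\maketitle

\section{Introduction}
The exit rate from unemployment can fall with elapsed duration for two reasons: the prospects of each individual deteriorate, or those with good prospects leave first. The mixed proportional hazard (MPH) model of Lancaster (1979) is the standard tool to tell them apart. Elbers and Ridder (1982) and Heckman and Singer (1984) prove that it is identified from single spells. Ridder (1990) and Horowitz (1996) treat the larger class of transformation models, in which an unknown increasing function of the outcome is the sum of a regression function and an independent error. These results rest on \emph{homogeneous effects}: on the unknown scale, a change in a regressor moves every individual by the same amount.

Homogeneity is hard to defend. Job seekers react differently to the same cut in benefits, and patients to the same dose. Sorting then operates on responsiveness as well as on frailty, and the comparison across covariate values which reveals duration dependence is itself contaminated. The usual way to model such differences is to make the slopes random. However, the identification of their distribution (Beran and Millar (1994), Masten (2018), Gaillac and Gautier (2021)) uses moments or characteristic functions of the outcome, and so requires its scale to be known. To our knowledge, it has remained open whether the scale and the distribution of the coefficients can be recovered together when every slope is random and the regressors are bounded.

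We show that they can, and locate the limits of this result. If the norm of the vector of slopes is bounded above and away from zero, any open set of regressor values identifies both objects (Theorem \ref{t:main}). In the MPH model, the lower bound can be replaced by a weak restriction on the mass near zero, and a short follow-up is enough (Corollary \ref{c:mph}). This extends the conclusion of Elbers and Ridder (1982) to heterogeneous effects. Conversely, we construct observationally equivalent models with bounded slopes whose density is positive at zero, and observationally equivalent MPH models whose slopes have Gaussian tails (Theorems \ref{t:zero} and \ref{t:tails}).

\section{The Setup}
We write $|\cdot|$ for the Euclidean norm, $\jb{w}$ for $1+|w|$, $\ind$ for the indicator function, $\perp$ for independence, and $\widehat u(\eta)=\int e^{-i\eta w}u(w)dw$ for the Fourier transform. The spectrum of $u$ is the support of $\widehat u$. The letters $c$ and $C$ stand for positive constants which can change from line to line.

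\subsection{Relaxing homogeneous effects}
The closest results are the following. Chiappori, Komunjer and Kristensen (2015) identifies the transformation when the error is independent of one regressor given the others. In a linear index, this allows for random slopes provided that one slope is not random. Zhang, Jin and Mu (2022) studies the same equation as we do, with coefficients that can depend on the regressors. Under conditional median restrictions, it identifies the mean slope up to scale and the derivative of the median structural function. Lewbel and Pendakur (2017) combines an unknown function with random coefficients in a different specification. Gautier and Hoderlein (2011) recovers unknown functions in a random coefficients index by means of a special regressor in the sense of Lewbel (2000), which has a large support and a coefficient of constant sign. We require neither a nonrandom slope, nor a median restriction, nor a special regressor.

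\subsection{The model}
The outcome $Y$ takes values in an open interval $\mathcal{Y}$ and the vector of regressors $X$ has support $\mathcal{X}\subseteq\R^d$. We consider
\begin{equation}\label{m}
h(Y)=A+B^TX,
\end{equation}
where $h$ is an unknown increasing bijection from $\mathcal{Y}$ to $\R$. Only $Y$ and $X$ are observed. The dependence between $A$ and the coordinates of $B$ is unrestricted. The whole analysis can be made conditional on further covariates.

\medskip
\noindent{\bf Example MPH: A hazard model with heterogeneous effects.}
The duration $Y$ satisfies
\begin{equation}\label{mph}
\PP(Y>t\,|\,X,V,B)=\exp\left(-\Lambda(t)Ve^{-B^TX}\right),\qquad (V,B)\perp X.
\end{equation}
The frailty $V$ is positive and the integrated baseline hazard $\Lambda$ is an increasing bijection of $(0,\infty)$. This is \eqref{m} with $h=\log\Lambda$ and $A=-\log V+U$, where $U$ is independent of $(X,V,B)$ and has CDF $1-\exp(-e^u)$. In the classical model $B$ is a constant.\hfill$\square$
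\medskip

A structure consists of $h$ and the law of $(A,B)$. Set $F(x,w):=\PP(A+B^Tx\le w)$. We mark the elements of a second structure with a tilde and write $\varphi:=\wt h\circ h^{-1}$. Because the law of $A+B^Tx$ is weakly continuous in $x$, two structures with coefficients independent of $X$ are observationally equivalent if and only if
\begin{equation}\label{eq}
F(x,w)=\wt F(x,\varphi(w))\quad\text{for all } w\in\R
\end{equation}
holds for every $x\in\mathcal{X}$. One can always replace $(h,A,B)$ by $(c_0+c_1h,\,c_0+c_1A,\,c_1B)$ with $c_1>0$. We say that the model is \emph{identified} under some assumptions if any two equivalent structures which satisfy them are related in this way.

\subsection{Identifying assumptions}
The first assumption is maintained in all results.
\begin{ass}\label{a:base}
\begin{enumerate}[({A}1)]
\item $(A,B)\perp X$ and $\PP(B\ne0)>0$;
\item for some $C$ and all $\varepsilon>0$, $\PP(0<|B|\le\varepsilon)\le C\varepsilon$.
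\end{enumerate}
\end{ass}
(A2) holds if $B$ has finite support, if one slope is bounded away from zero, or if one linear combination of the slopes has a bounded density. It permits a mass of individuals who do not respond at all.

When the regressors have limited support, we add one of two assumptions.
\begin{ass}\label{a:err}
\begin{enumerate}[({E}1)]
\item $B$ is bounded;
\item $A=A_0+U$, where $U\perp(A_0,B)$ and the CDF of $U$ has a bounded holomorphic extension to a strip around the real axis.
\end{enumerate}
\end{ass}
Extreme value, logistic and normal errors satisfy (E2). Neither the law of $U$ nor the bound on $B$ has to be known.
\begin{ass}\label{a:resp}
\begin{enumerate}[({R}1)]
\item $\beta\le|B|\le M$ a.s., for some unknown $0<\beta\le M<\infty$;
\item for some interior point $x_0$ of $\mathcal{X}$, the support of $A+B^Tx_0$ is $\R$.
\end{enumerate}
\end{ass}
(R1) says that everybody responds to some regressor. The regressor and the direction of the response can differ across individuals. (R2) is a property of the data: the law of $Y$ given $X=x_0$ charges every open subinterval of $\mathcal{Y}$. Atoms and arbitrarily heavy tails are allowed.

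\section{Identification of the Transformation and of the Coefficients}
\subsection{Regressors with large support}
We start with an elementary result, to which the others are reduced. Let $Z$ be standard normal in $\R^d$ and, for $y<y'$ and $R>0$, define
$$q_R(y,y'):=\E\left[F(RZ,h(y'))-F(RZ,h(y))\right].$$
This is an average over $x$ of $\PP(y<Y\le y'|X=x)$.
\begin{theorem}\label{t:large}
Under Assumption \ref{a:base}, $q_\infty:=\lim_{R\to\infty}q_R$ exists and, for $y_1<y_2$ and $y_3<y_4$,
\begin{equation}\label{ratio}
\frac{h(y_2)-h(y_1)}{h(y_4)-h(y_3)}=\lim_{R\to\infty}\frac{q_R(y_1,y_2)-q_\infty(y_1,y_2)}{q_R(y_3,y_4)-q_\infty(y_3,y_4)}.
\end{equation}
The model is therefore identified when $\mathcal{X}=\R^d$.
\end{theorem}
When the regressors are widely dispersed, the index of each responsive individual is locally uniform, so probabilities measure lengths on the scale $h$. Integrating over a regressor in this way is the idea behind Lewbel (2000). Here no slope needs a constant sign.

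\subsection{Duration dependence with heterogeneous effects}
\begin{theorem}\label{t:err}
If $\mathcal{X}$ has an interior point, the model is identified under Assumptions \ref{a:base} and \ref{a:err}.
\end{theorem}
The proof extends \eqref{eq} to all of $\R^d$ by analytic continuation in the regressors. This device is used for other random coefficients models by Beran and Millar (1994), Gautier and Hoderlein (2011) and Fox, Kim, Ryan and Bajari (2012).

\begin{corollary}\label{c:mph}
In Example MPH, suppose that Assumption \ref{a:base} holds, $B$ is bounded, $\mathcal{X}$ has an interior point, and spells are followed until a date $\overline t>0$.
\begin{enumerate}[(i)]
\item $\Lambda$ is identified on $(0,\overline t\,]$ up to the transformations $\Lambda\mapsto c_0\Lambda^{c_1}$, with $c_0,c_1>0$.
\item If $\E[V]=1$, then $\Lambda$ on $(0,\overline t\,]$ and the joint law of $(V,B)$ are uniquely determined.
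\end{enumerate}
\end{corollary}
The indeterminacy in (i) is already present with homogeneous effects (Ridder (1990)), and the condition in (ii) is that of Elbers and Ridder (1982). Random slopes thus call for no further normalization. Unlike these papers, we need continuous regressors and a linear index. Part (ii) delivers, for instance, the fraction of individuals whose hazard is raised by a regressor, and the dependence between responsiveness and frailty.

\subsection{Identification without an error term}
Without (E2), $F(x,w)$ can be discontinuous in $x$. It becomes analytic in $x$ after a Fourier transform in $w$, but this transform involves the unknown scale. The next theorem overcomes this circularity.
\begin{theorem}\label{t:main}
The model is identified under (A1) and Assumption \ref{a:resp}.
\end{theorem}
The proof shows that equivalence forces regularity. The change of scale $\varphi$ is a priori only continuous, yet its $k$-th derivative must be locally bounded by $C^kk!(\log ek)^k$. This is Denjoy's quasi-analytic class. It arises for the reason found by Rudin (1962): it is the intersection of the inverse-closed classes which contain cutoff functions. We then propagate \eqref{eq} by the method of Holmgren's uniqueness theorem, whose quasi-analytic form is due to H\"ormander (1993) (see also F\"urd\"os (2020)). We give the argument in full.

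\section{Failure of Identification}
When $h$ is known and $\mathcal{X}$ has an interior point, bounded slopes or Gaussian tails suffice for identification, whatever the law of $A$ (Gaillac and Gautier (2021)). This is false when $h$ is unknown.

\subsection{Slopes close to zero}
Let $p>1$ and $0<\beta\le M$. Let $f(a,b)$ be a density which vanishes for $|b|>M$, is smooth in $a$ with $|\partial_a^if|\le C_i\jb{a}^{-p}$ for all $i\ge0$, and satisfies $f\ge c\jb{a}^{-p}$ for $|b|\le\beta$. An example is a Student intercept with an independent slope which is uniform on a ball centered at zero.
\begin{theorem}\label{t:zero}
Let $\mathcal{X}$ be bounded. For every integer $r\ge1$ and $\varepsilon>0$, there are two observationally equivalent structures satisfying Assumption \ref{a:base} whose densities lie between $(1-\varepsilon)f$ and $(1+\varepsilon)f$, and for which $\varphi$ is a $C^r$ diffeomorphism that is not affine.
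\end{theorem}
Suppose that the researcher maintains Assumption \ref{a:base} and (R2), has bounded regressors, and knows that $B$ lies in a compact set $\mathcal{B}$. By Theorems \ref{t:main} and \ref{t:zero}, the model is identified if $0\notin\mathcal{B}$, and it is not if $0$ is interior to $\mathcal{B}$. We do not settle the case where $0$ is a boundary point.

\subsection{Unbounded slopes in Example MPH}
Let $f_0$ be the density proportional to $a^{-2}\sin^2(a/2)+(a-\pi)^{-2}\cos^2(a/2)$. It lies between two positive multiples of $\jb{a}^{-2}$ and its spectrum is in $[-1,1]$. Let now $f(a,b):=f_0(a)(2\pi)^{-d/2}e^{-|b|^2/2}$.
\begin{theorem}\label{t:tails}
Let $\mathcal{X}$ be bounded. For every $\varepsilon>0$, there are two observationally equivalent structures of the form \eqref{mph} in which the densities of $(-\log V,B)$ lie between $(1-\varepsilon)f$ and $(1+\varepsilon)f$, and such that $\wt\Lambda$ is not of the form $c_0\Lambda^{c_1}$ on any interval.
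\end{theorem}
Hence Gaussian tails cannot replace boundedness in Theorem \ref{t:err} or Corollary \ref{c:mph} (i), even with an unlimited follow-up. The frailties in this construction have infinite means. We do not know whether $\E[V]=1$ restores identification for such slopes.

In both constructions, a small and rapid oscillation of the scale is multiplied by an oscillation of the density. The product has a slowly varying part, which cancels the discrepancy between the two models. This mechanism goes back to Nash (1954), and Boman (1993) uses a related one for weighted Radon transforms.

\section*{Appendix 1: Modifications When the Outcome is Discrete}
Suppose that we only observe between which of the points $y_1<\dots<y_J$ the outcome falls, with $J\ge3$. This covers grouped durations, and ordered responses with unknown thresholds $h(y_j)$. The continuation in the proof of Theorem \ref{t:err} is carried out for one value of $y$ at a time, and \eqref{ratio} only uses the points at which it is evaluated. Under the assumptions of that theorem, $(h(y_1),\dots,h(y_J))$ is therefore identified up to location and scale.

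\section*{Appendix 2: Auxiliary Results}
\subsection*{Denjoy bounds}
Let $\ell_k:=\log(ek)$ for $k\ge1$. We call $u$ \emph{$(k,C)$-tame} at $t$ if it is $C^k$ near $t$ and
$$|u^{(j)}(t)|\le C^jj!\,\ell_k^{\,j-1}\quad\text{for }1\le j\le k.$$
We use one case of the Denjoy--Carleman theorem (H\"ormander (1990), Theorem 1.3.8): if $|\Phi^{(k)}|\le C^kk!\,\ell_k^k$ on an interval for all $k\ge1$, and $\Phi$ vanishes on an open subinterval, then $\Phi=0$. The next two lemmas are standard. We prove them because their uniformity in $k$ is essential.

\begin{lemma}\label{l:tame}
Let $u$ be $(k,C)$-tame at $t$. If $v$ is $(k,C)$-tame at $u(t)$, then $v\circ u$ is $(k,C')$-tame at $t$. If $u'(t)\ge1/C$, the local inverse of $u$ is $(k,C')$-tame at $u(t)$. The constant $C'$ depends only on $C$.
\end{lemma}
\noindent{\bf Proof.} Replace $u$ by $s\mapsto\ell_k(u(t+s/\ell_k)-u(t))$. This rescaling commutes with composition and inversion, and tameness becomes the bound $C^j$ on the $j$-th Taylor coefficient for $j\le k$. The Taylor polynomial of order $k$ then has modulus at most $2C|s|$ for complex $|s|\le1/(2C)$. So the composition of two such polynomials is bounded by $1$ on a disc whose radius depends only on $C$. By Rouch\'e's theorem, the same holds for the holomorphic inverse of one whose linear coefficient is at least $1/C$. Cauchy's inequalities bound their coefficients, which up to order $k$ are those of the rescaled $v\circ u$ and $u^{-1}$.\hfill$\square$

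\begin{lemma}\label{l:cut}
For $\rho>0$ and $k\ge1$, there is an even $C^k$ function $\chi_k:\R\to[0,1]$, equal to $1$ on $[-\rho,\rho]$ and to $0$ outside $[-2\rho,2\rho]$, with $|\chi_k^{(j)}|\le j!\,(4\ell_k/\rho)^j$ for $j\le k$.
\end{lemma}
\noindent{\bf Proof.} Convolve the indicator of $[-3\rho/2,3\rho/2]$ with the uniform densities on $[-\delta_i,\delta_i]$, where $\delta_i=\rho/(2i\ell_{k+1})$ for $i=1,\dots,k+1$. We have $\sum_i\delta_i\le\rho/2$. Differentiating each of the first $j$ densities once gives $|\chi_k^{(j)}|\le\prod_{i\le j}\delta_i^{-1}$, and $\ell_{k+1}\le2\ell_k$.\hfill$\square$

\subsection*{Perturbations of the law of the coefficients}
For $p>1$, a function $u$ on $\R$ and a function $G$ on $\R^d\times\R$, define
$$\|u\|_s:=\max_{i\le s}\sup_w\jb{w}^p|u^{(i)}(w)|,\qquad \|G\|_s:=\sup_x\jb{x}^{p+d+1}\|G(x,\cdot)\|_s.$$
We repeatedly use $\jb{w+z}^{-p}\le\jb{w}^{-p}\jb{z}^p$. We write $\widehat G(x,\eta)$ for the Fourier transform in $w$, and $\mathcal{F}G(\xi,\eta)$ for the transform in both variables.

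\begin{lemma}\label{l:inv}
Let $G$ be real and continuous with $\|G\|_{d+2}<\infty$. Suppose that $\mathcal{F}G(\xi,\eta)=0$ unless $|\eta|\ge1$ and $|\xi|\le\beta|\eta|$. Then there is a real function $g$ with $\iint g=0$,
$$|g(a,b)|\le C\jb{\beta}^p\|G\|_{d+2}\jb{a}^{-p}\ind\{|b|\le\beta\}$$
and $G(x,w)=\iint\ind\{a+b^Tx\le w\}g(a,b)\,da\,db$. The constant depends only on $p$ and $d$.
\end{lemma}
\noindent{\bf Proof.} We use filtered backprojection. Define $H$ by $\widehat H=i\eta|\eta|^d\widehat G$. It is the convolution in $w$ of $\partial_w^{d+2}G$ with a kernel whose Fourier transform is smooth and equals $|\eta|^d/(i\eta)^{d+1}$ for $|\eta|\ge1$. This kernel has at most a logarithmic singularity at $0$ and decays rapidly, so $\|H\|_0\le C\|G\|_{d+2}$. Set
$$g(a,b):=(2\pi)^{-d}\int H(x,a+b^Tx)\,dx.$$
The bound on $g$ follows for $|b|\le\beta$. The Fourier transform of $g$ in $a$ is
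$$\widehat g(\eta,b)=(2\pi)^{-d}i\eta|\eta|^d\mathcal{F}G(-\eta b,\eta),$$
which vanishes if $|b|>\beta$ or $|\eta|<1$. The substitution $\xi=-\eta b$ gives $\int e^{-i\eta b^Tx}\widehat g(\eta,b)db=i\eta\widehat G(x,\eta)$. Thus $\int g(w-b^Tx,b)db=\partial_wG(x,w)$, and we integrate in $w$.\hfill$\square$

\subsection*{Oscillating changes of scale}
Let $K$ be a real even Schwartz function with $\widehat K=1$ on $[-1,1]$ and $\widehat K=0$ outside $[-2,2]$. Let $P_L$ be the convolution with $K_L:=LK(L\,\cdot)$. For $L\ge1$,
$$\|P_Lu\|_s\le C_sL^s\|u\|_0,\qquad\|P_Lu\|_1\le C\|u\|_1,\qquad\|u-P_Lu\|_0\le CL^{-1}\|u\|_1.$$
Moreover $P_Lu$ is entire and, on any fixed horizontal strip, $|P_Lu(z)|\le e^{CL}\|u\|_0\jb{z}^{-p}$. We consider
$$\psi(z):=z+\sum_{j\ge1}\alpha_j\sin(N_jz),\qquad\varphi:=\psi^{-1},$$
with one of two sets of parameters, where $n\ge3$ is a fixed integer:
\begin{enumerate}[(I)]
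\item $N_j=N_0^{2^j}$, $\ \alpha_j=N_j^{-n}$, $\ L_j=N_j^{1/2}$;
\item $N_j=2^jN_0$, $\ \alpha_j=e^{-\sigma_jN_j}$ with $\sigma_j=10+1/j$, $\ L_j=N_j^{3/4}$.
\end{enumerate}
We take $N_0$ large. Constants do not depend on $N_0$ or $j$, and $o(1)$ refers to $N_0\to\infty$, uniformly in $j$. Since $\psi'=1+o(1)$, $\varphi$ is well defined. It is not affine, because $\psi(z)-z$ is bounded and not constant.

\begin{lemma}\label{l:gap}
For $N_0$ large and every $j\ge1$, there is a linear map $S_j$, defined on continuous functions $u$ with $\|u\|_0<\infty$, such that the Fourier transforms of $S_ju$ and of $u-(S_ju)\circ\varphi$ both vanish on $(-L_j,L_j)$. In case (I),
$$\|S_ju\|_s\le C_sN_j^{n-1+s}\|P_{L_j}u\|_0.$$
In case (II), $S_ju$ is entire and $|S_ju(z)|\le Ce^{15N_j}\|P_{L_j}u\|_0\jb{z}^{-p}$ for $|\mathrm{Im}\,z|\le3$.
\end{lemma}
\noindent{\bf Proof.} Drop the index $j$ from $N,\alpha,L$ and set $L':=N^{7/8}$. Let $\mathcal{E}$ be the Banach space of functions $v$ with $\|v\|_0<\infty$ and spectrum in $[-2L,2L]$. They satisfy $v=P_{2L}v$, hence $\|v\|_1\le CL\|v\|_0$. For $v\in\mathcal{E}$ define
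$$g:=P_{L'}(v\circ\psi),\qquad Tv(z):=\frac{2}{\alpha N}\,g(z)\cos(Nz),\qquad Rv:=P_L\big(v-(Tv)\circ\varphi\big).$$
The spectrum of $Tv$ lies in $\{N/2\le|\eta|\le2N\}$. We claim that the operator $R$ on $\mathcal{E}$ has norm $o(1)$.

Let $\|v\|_0=1$, so that $\|g\|_0\le C$, $\|g\|_1\le CL$ and $\|g-v\circ\psi\|_0\le CL/L'$. Let $\psi_<(z):=z+\sum_{i<j}\alpha_i\sin(N_iz)$ and $\psi_>(z):=\sum_{i>j}\alpha_i\sin(N_iz)$. Fix $w$ and write $k(z):=K_L(w-\psi(z))$ and $k_<(z):=K_L(w-\psi_<(z))$. A change of variable gives
$$P_L((Tv)\circ\varphi)(w)=\int\Big[k_<\psi_<'+(k-k_<)\psi_<'+k\psi_>'+k\,\alpha N\cos(Nz)\Big]Tv\,dz.$$
Call the four terms $I_1,\dots,I_4$. Because $K$ decays rapidly, the integrals of $|k|$, $|k'|$ and $|k-k_<|$ against $\jb{z}^{-p}$ are at most $\jb{w}^{-p}$ times $C$, $CL$ and $C\alpha L$ respectively. Therefore
$$\jb{w}^p|I_2|\le CL/N=o(1),\qquad\jb{w}^p|I_3|\le\frac{C}{\alpha N}\sum_{i>j}\alpha_iN_i=o(1).$$
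Next, $I_4=\int kg\,(1+\cos(2Nz))dz$ and $P_Lv(w)=\int k\,\psi'\,(v\circ\psi)dz$. Integrating the oscillating part of $I_4$ by parts once,
$$\jb{w}^p|I_4-P_Lv(w)|\le C\left(L/N+L/L'+\sup|\psi'-1|\right)=o(1).$$

It remains to bound $I_1$. In case (I), $L=N_{j-1}$, so $|\psi_<^{(i)}|\le C_iL^{i-1}$ for all $i\ge1$. Thus the integral of $|(k_<\psi_<')^{(2n)}|$ against $\jb{z}^{-p}$ is at most $CL^{2n}\jb{w}^{-p}$. Given its spectrum, $Tv$ is the derivative of order $2n$ of a function of norm at most $CN^{-2n}\|Tv\|_0$. Integration by parts yields $\jb{w}^p|I_1|\le C(L/N)^{2n}N^{n-1}=C/N$.

In case (II), $I_1=0$ if $j=1$, since the spectra of $k_<$ and $Tv$ are disjoint. For $j\ge2$ let $\sigma:=(\sigma_{j-1}+\sigma_j)/2$. We have $\sigma_i-\sigma\ge1/(2i(i+1))$ for $i<j$. Hence $\psi_<(z)-z$ and its derivative are $o(1)$ on the strip $|\mathrm{Im}\,z|\le\sigma$. On this strip, $|k_<(z)|\le e^{CL}\jb{w-z}^{-p-2}$ and $|g(z)|\le e^{CL'}\jb{z}^{-p}$. Split the cosine in $Tv$ into $e^{\pm iNz}$ and move the contours to $\mathrm{Im}\,z=\pm\sigma$. We get
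$$\jb{w}^p|I_1|\le\alpha^{-1}e^{CL'-\sigma N}\le\exp\left(CN^{7/8}-N/(2j^2)\right)=o(1).$$
This proves the claim.

Now set $v:=(1-R)^{-1}P_Lu$ and $S_ju:=Tv$. Since $\|v\|_0\le2\|P_Lu\|_0$, the stated bounds follow from the definition of $T$. Finally, $v-Rv=P_Lu$ implies
$$u-(Tv)\circ\varphi=(1-P_L)\big(u+v-(Tv)\circ\varphi\big),$$
and the Fourier transform of the right-hand side vanishes on $(-L,L)$.\hfill$\square$

\section*{Appendix 3: Proofs of the Main Results}
\noindent{\bf Proof of Theorem \ref{t:large}.} For a bounded interval $I$ of length $|I|>0$, let $\nu_I(a,s):=\PP(a+sZ_1\in I)/|I|$ and
$$T_R(I):=R\,\E\left[\ind\{B\ne0\}\nu_I(A,R|B|)\right].$$
For $I=(h(y),h(y')]$ we have $q_R(y,y')=\PP(B=0,A\in I)+|I|T_R(I)/R$. The last term tends to $0$ by dominated convergence. So \eqref{ratio} follows if $T_R(I)/T_R(I')\to1$ for any two such intervals.

On $\{B\ne0\}$, $R\nu_I(A,R|B|)$ is bounded by $(2\pi)^{-1/2}|B|^{-1}$ and converges to it. If $\E[\ind\{B\ne0\}/|B|]$ is finite, $T_R(I)$ has a positive and finite limit which does not depend on $I$. Otherwise $T_R(I)\to\infty$ by Fatou's lemma. The derivative of the density of $a+sZ_1$ is bounded by $s^{-2}$, so $|\nu_I(a,s)-\nu_{I'}(a,s)|\le C\min(1,s^{-2})$. By (A2),
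$$|T_R(I)-T_R(I')|\le CR\int_0^1\PP\left(0<|B|\le R^{-1}u^{-1/2}\right)du\le C,$$
and the ratio again tends to $1$.

If \eqref{eq} holds for all $x\in\R^d$, the two structures share $q_R$, so $\varphi(w)=c_0+c_1w$. Then $\wt A+\wt B^Tx$ has the law of $c_0+c_1(A+B^Tx)$ for all $x$. The characteristic functions of $(\wt A,\wt B)$ and $(c_0+c_1A,c_1B)$ agree on the dense set $\{(t,tx)\}$, hence everywhere.\vspace{0.3cm}

\noindent{\bf Proof of Theorem \ref{t:err}.} Let $F_U$ be the CDF of $U$. We have $F(x,w)=\E[F_U(w-A_0-B^Tx)]$. By Assumption \ref{a:err}, this is holomorphic in $x$ on a complex neighborhood of $\R^d$. For fixed $w$, the two sides of \eqref{eq} are thus real analytic in $x$. They agree on an open set, hence on $\R^d$, and the proof of Theorem \ref{t:large} applies.\vspace{0.3cm}

\noindent{\bf Proof of Corollary \ref{c:mph}.} The function $1-\exp(-e^u)$ is bounded on $|\mathrm{Im}\,u|<\pi/2$. As in the previous proof, the data determine $S(t,x):=\E[\exp(-\Lambda(t)Ve^{-B^Tx})]$ for all $t\le\overline t$ and $x\in\R^d$. Then \eqref{ratio} gives (i).

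If $\E[V]=1$, dominated convergence gives $(1-S(t,0))/\Lambda(t)\to1$ as $t\to0$. For two such structures $\wt\Lambda/\Lambda\to1$, which forces $c_0=c_1=1$. For each $x$, the Laplace transform of $Ve^{-B^Tx}$ is now known on $(0,\Lambda(\overline t)]$. This determines the law of $-\log V+B^Tx$, and we conclude with characteristic functions as above.\vspace{0.3cm}

\noindent{\bf Proof of Theorem \ref{t:main}.} (R1) implies (A2), so it suffices to extend \eqref{eq} to all $x\in\R^d$. We can use the same $\beta$ and $M$ for both structures. After translating $X$, we assume that $x_0=0$ and $[-2\rho,2\rho]^d\subseteq\mathcal{X}$. Both $A$ and $\wt A$ then have support $\R$. Let $\delta:=\rho\beta/(2\sqrt d)$.

\medskip
\emph{Step 1: $\varphi$ is smooth, $\varphi'>0$, and on each compact interval $\varphi$ is $(k,C)$-tame for all $k$, with $C$ independent of $k$.}
With $\chi_k$ from Lemma \ref{l:cut}, define
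$$g_k(s,b):=\int\ind\{b^Tx\le s\}\prod_{i=1}^d\chi_k(x_i)\,dx,\qquad G_k(w):=\E[g_k(w-A,B)].$$
Integrating \eqref{eq} gives $G_k=\wt G_k\circ\varphi$. Let $\beta\le|b|\le M$ and let $b_l$ be a coordinate of largest modulus, so that $|b_l|\ge\beta/\sqrt d$. Integrating first in $x_l$,
$$\partial_sg_k(s,b)=\frac1{|b_l|}\int\chi_k\left(\frac{s-\sum_{i\ne l}b_ix_i}{|b_l|}\right)\prod_{i\ne l}\chi_k(x_i)\,dx_i\ \ge0.$$
By Lemma \ref{l:cut}, $g_k(\cdot,b)$ is $(k,C)$-tame on $\R$, uniformly in $b$ and $k$. Hence so is $G_k$.

If $|s|\le\delta$ and $|x_i|\le\rho/(2d)$ for $i\ne l$, the integrand equals $1$. Therefore $G_k'(w)\ge c\,\PP(|w-A|\le\delta)$. Since $A$ has support $\R$, this is bounded away from zero on compact sets, uniformly in $k$. The same facts hold for $\wt G_k$. We conclude by applying Lemma \ref{l:tame} to $\varphi=\wt G_k^{-1}\circ G_k$.

\medskip
\emph{Step 2: the integral of $\min(1,\varphi')$ diverges at $+\infty$ and at $-\infty$.}
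By symmetry we only treat $+\infty$. Let $W$ be independent of the coefficients, with density proportional to $\max(\rho^2-|x|^2,0)$. Denote by $\kappa$ the density of $W_1$ and let $\tau(z):=\PP(W_1>z)$. The function $\kappa$ is continuous, even, nonincreasing on $[0,\infty)$, and positive exactly on $(-\rho,\rho)$. With $\zeta:=(w-A)/|B|$, define
$$T(w):=\E[\tau(\zeta)],\qquad m(w):=\E[\kappa(\zeta)/|B|]=-T'(w),\qquad J(w):=\E[\zeta\kappa(\zeta)].$$
By rotation invariance, $\E[\tau(\zeta/s)]=1-\E[F(sW,w)]$, and $J(w)$ is the derivative of this quantity at $s=1$. So \eqref{eq} implies
$$T=\wt T\circ\varphi,\qquad J=\wt J\circ\varphi,\qquad m=\varphi'\cdot(\wt m\circ\varphi).$$
Considering $z\ge\rho/2$ and $z<\rho/2$ separately, we see that $\kappa(z)\le(2/\rho)z\kappa(z)+C\tau(z)$ for all $z$. Hence $\wt m\le C(|\wt J|+\wt T)$. Also $|J|\le\rho Mm$. Since $\tau(z)\le\rho\kappa(z)$ for $z\ge0$, we have $T(w)\le\rho Mm(w)+\PP(A>w)$. Together these give
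$$\min(1,\varphi'(w))\ge c\,\frac{m(w)}{m(w)+\PP(A>w)}.$$
Let $\mu_i:=\PP(i\delta<A\le(i+1)\delta)>0$. For $w\in(i\delta,(i+1)\delta]$ we have $m(w)\ge c\mu_i$, so the right-hand side is at least $c\mu_i/\sum_{l\ge i}\mu_l$. Every tail of the series $\sum_i\big(\mu_i/\sum_{l\ge i}\mu_l\big)$ is at least $1$, so it diverges.

\medskip
\emph{Step 3: continuation.}
Fix a unit vector $\omega$ and let $D(t,w):=F(t\omega,w)-\wt F(t\omega,\varphi(w))$. If $D=0$ a.e.\ on an open set, then $D=0$ everywhere on it. Indeed, $\int\gamma(w)D(t,w)dw$ is continuous in $t$ for every continuous $\gamma$ with compact support, and $D$ is right-continuous in $w$.

Let $\Sigma$ be the closure of $\{(t,w):t\ge0,\ D(t,w)\ne0\}$. It lies in $\{t\ge2\rho\}$. We suppose that it is not empty and derive a contradiction. Define
$$\theta(w):=\frac1{2M}\left(1+\Big(\int_0^w\frac{\varphi'}{1+\varphi'}\Big)^2\right)^{1/2}.$$
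This function is smooth and $M|\theta'|\le\min(1,\varphi')/2$. By Step 2, $\theta(w)\to\infty$ as $|w|\to\infty$. So $t+\theta(w)$ attains its minimum over $\Sigma$ at some $(t_0,w_0)$. Choose $C_0$ such that
$$q(w):=\theta'(w_0)(w-w_0)+C_0(w-w_0)^2\ge\theta(w)-\theta(w_0)+(w-w_0)^2$$
for $|w-w_0|\le1$. Then choose $\varepsilon\in(0,1/3)$ such that $M|q'|\le\frac34\min(1,\varphi')$ and $\varepsilon^2+|q|\le\rho$ on $I:=[w_0-3\varepsilon,w_0+3\varepsilon]$. For $|s|<\varepsilon^2$ and $w\in I$, set $D_s(w):=D(t_0+s-q(w),w)$. By minimality of $(t_0,w_0)$,
\begin{equation}\label{lens}
D_s(w)=0\quad\text{whenever }(w-w_0)^2>s.
\end{equation}

Fix an integer $i\ge0$ and let $\Phi(s):=\int_I(w-w_0)^iD_s(w)dw$. By \eqref{lens}, $\Phi(s)=0$ for $s\le0$. Also by \eqref{lens}, $\Phi$ is unchanged if we insert the factor $\chi_k(w-w_0)$ in the integral, where $\chi_k$ now comes from Lemma \ref{l:cut} with $\varepsilon$ in place of $\rho$.

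By Leibniz's rule, $\Psi_k(w):=\int_w^\infty\chi_k(z-w_0)(z-w_0)^idz$ is $(k,C)$-tame uniformly in $k$. It is constant near each end of $I$. For real $b$ with $|b|\le M$, consider $v_b(w):=w+bq(w)$ and $\wt v_b(w):=\varphi(w)+bq(w)$. On $I$ their derivatives are bounded below by a positive constant and, by Step 1, they are $(k,C)$-tame, uniformly in $b$ and $k$. Let $H_{k,b}:=\Psi_k\circ v_b^{-1}$ and $\wt H_{k,b}:=\Psi_k\circ\wt v_b^{-1}$, extended to $\R$ by their values at the endpoints. By Lemma \ref{l:tame} they are $(k,C)$-tame on $\R$, uniformly in $b$ and $k$.

The inequality $a+b(t_0+s-q(w))\le\varphi(w)$ reads $\wt v_b(w)\ge a+b(t_0+s)$, and likewise for $v_b$. With $b=B^T\omega$ and $\wt b=\wt B^T\omega$, Fubini's theorem gives, for every $k$,
$$\Phi(s)=\E\left[H_{k,b}\big(A+b(t_0+s)\big)\right]-\E\left[\wt H_{k,\wt b}\big(\wt A+\wt b(t_0+s)\big)\right].$$
Thus $\Phi$ is smooth and $|\Phi^{(k)}|\le C^kk!\,\ell_k^k$ for all $k\ge1$. By the Denjoy--Carleman theorem, $\Phi=0$ on $(-\varepsilon^2,\varepsilon^2)$. As $i$ is arbitrary, $D_s=0$ a.e.\ on $I$ for each such $s$. Hence $D$ vanishes a.e., and so everywhere, near $(t_0,w_0)$. This contradicts $(t_0,w_0)\in\Sigma$. Since $\omega$ is arbitrary, \eqref{eq} holds on $\R^d$.\vspace{0.3cm}

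\noindent{\bf Proof of Theorem \ref{t:zero}.} Let $s:=d+2$ and use the parameters (I) with $n:=r+d+3$. For $i\le n-1$, the $i$-th derivative of $\psi(z)-z$ is continuous and bounded by $CN_1^{i-n}$. By induction on $i$, the same holds for $\varphi(w)-w$. Moreover
\begin{equation}\label{phi}
\varphi(w)=w-\alpha_1\sin(N_1w)+O(\alpha_1^2N_1+\alpha_2).
\end{equation}
Let $F$ be generated by the density $f$. For bounded $x$, all derivatives of $\partial_wF$ are $O(\jb{w}^{-p})$. Take a smooth $\chi$ with compact support, equal to $1$ on $\mathcal{X}$, and define the discrepancy
$$\Delta(x,w):=\chi(x)\big(F(x,\varphi(w))-F(x,w)\big).$$
For every multi-index $\gamma$ we have $\|\partial_x^\gamma\Delta\|_s\le C_\gamma/N_1$. By \eqref{phi}, $\Delta$ is the sum of $-\alpha_1\chi\,\partial_wF\sin(N_1w)$ and a remainder whose norm $\|\cdot\|_0$ is at most $CN_1^{1-2n}$. Apply $P_{L_1}$ in the variable $w$. After $2n$ integrations by parts, the first term contributes at most $C\alpha_1(L_1/N_1)^{2n}=CN_1^{-2n}$. Hence $\|P_{L_1}\Delta\|_0\le CN_1^{1-2n}$.

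Let $\Xi_j:=\beta L_j$. Let $Q_j$ be the Fourier multiplier $\vartheta(\xi/\Xi_j)$ in the variable $x$, where $\vartheta$ is real, smooth, even, equal to $1$ for $|\xi|\le1/2$ and to $0$ for $|\xi|\ge1$. With $Q_0:=0$, write $\Delta=\sum_{j\ge1}\Delta_j$, where $\Delta_j:=(Q_j-Q_{j-1})\Delta$. For $j\ge2$, the smoothness of $\Delta$ in $x$ gives $\|\Delta_j\|_s\le C_i\Xi_{j-1}^{-i}$ for every $i$, and $\Xi_{j-1}=\beta N_j^{1/4}$. Therefore, for all $j\ge1$,
$$\|\Delta_j\|_s\le C/N_j,\qquad\|P_{L_j}\Delta_j\|_0\le CN_j^{1-2n}.$$
Let the map $S_j$ of Lemma \ref{l:gap} act in the variable $w$ and define
\begin{equation}\label{G}
\wt G_j:=-S_j\Delta_j,\qquad G_j(x,w):=\Delta_j(x,w)+\wt G_j(x,\varphi(w)).
\end{equation}
Then $\|G_j\|_s+\|\wt G_j\|_s\le C/N_j$. By Lemma \ref{l:gap}, $\mathcal{F}G_j$ and $\mathcal{F}\wt G_j$ vanish for $|\eta|<L_j$. They also vanish for $|\xi|>\Xi_j$, because $S_j$ and the composition with $\varphi$ commute with convolutions in $x$. Lemma \ref{l:inv} provides functions $g_j$ and $\wt g_j$ of integral zero which generate $G_j$ and $\wt G_j$, with
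$$\sum_j\left(|g_j|+|\wt g_j|\right)\le CN_1^{-1}\jb{a}^{-p}\ind\{|b|\le\beta\}\le\min(\varepsilon,1/2)f$$
for $N_0$ large. So $f+\sum_jg_j$ and $f+\sum_j\wt g_j$ are densities. Under both, $B$ has a bounded density, which gives (A2). Summing \eqref{G} over $j$, we obtain for $x\in\mathcal{X}$
$$\Big(F+\sum_jG_j\Big)(x,w)=\Big(F+\sum_j\wt G_j\Big)(x,\varphi(w)).$$
This is \eqref{eq} for these two densities, any $h$, and $\wt h=\varphi\circ h$.\vspace{0.3cm}

\noindent{\bf Proof of Theorem \ref{t:tails}.} We repeat the construction with $p=2$, the parameters (II) and $\Xi_j:=N_j^{11/10}$. We replace $\|u\|_s$ by $\|u\|_*:=\sup_{|\mathrm{Im}\,w|\le2}\jb{w}^2|u(w)|$, for $u$ holomorphic near this strip. By the contraction principle, $\varphi$ is holomorphic near the strip and satisfies $|\varphi(w)-w|\le Ce^{-8N_1}$ on it. Being analytic and not affine, $\varphi$ is affine on no interval.

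Let $F(x,w):=\PP(A_0+U+B^Tx\le w)$, where $(A_0,B)$ has density $f$ and $U$ is as in Example MPH. Then $\partial_wF(x,w)=\E[f_0(w-U-B^Tx)]$ has spectrum in $[-1,1]$. For $|\mathrm{Im}\,w|\le3$ we have $|f_0^{(i)}(w)|\le C^{i+1}\jb{w}^{-2}$. As $B$ is normal and $\E[U^2]<\infty$, it follows that $|\partial_x^\gamma\partial_wF|\le C^{|\gamma|+1}|\gamma|!\jb{w}^{-2}$ there, for bounded $x$. Choose $\chi$ in the Gevrey class of order $21/20$. Then
$$\|\partial_x^\gamma\Delta\|_*\le C^{|\gamma|+1}(|\gamma|!)^{21/20}e^{-8N_1}.$$
So the Fourier transform of $\Delta$ in $x$, and each of its derivatives in $\xi$, has norm $O(\exp(-c|\xi|^{20/21}))$. For $j\ge2$ this gives $\|\Delta_j\|_*\le C\exp(-cN_j^{22/21})\le Ce^{-16N_j}$.

For $j=1$ we have $\|\Delta_1\|_*\le Ce^{-8N_1}$. The operator $P_{L_1}$ annihilates $\partial_wF\sin(N_1w)$, so \eqref{phi} yields $\|P_{L_1}\Delta_1\|_0\le Ce^{-21N_1}$. By Lemma \ref{l:gap}, the functions \eqref{G} satisfy $\|G_j\|_*+\|\wt G_j\|_*\le Ce^{-N_j}$ for all $j$.

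We must perturb the law of $(A_0,B)$ rather than that of $(A_0+U,B)$. To do so, we divide the multiplier $i\eta|\eta|^d$ in the proof of Lemma \ref{l:inv} by $\E[e^{-i\eta U}]=\Gamma(1-i\eta)$. By Stirling's formula, the new multiplier times $e^{\mp2\eta}$ coincides on $\pm\eta\ge1$ with a Schwartz function supported in $\pm\eta\ge1/2$. Since $e^{\pm2\eta}\widehat G(x,\eta)$ is the Fourier transform of $G(x,\cdot\mp2i)$, we get $\|H\|_0\le C\|G\|_*$. The rest of that proof gives $G(x,w)=\iint\PP(a+U+b^Tx\le w)g(a,b)\,da\,db$.

We apply this to $G_j$ and $\wt G_j$, with $\beta_j:=\Xi_j/L_j=N_j^{7/20}$ in place of $\beta$. Then
$$|g_j|+|\wt g_j|\le C\beta_j^2e^{-N_j}\jb{a}^{-2}\ind\{|b|\le\beta_j\}\le C\beta_j^2e^{-N_j+\beta_j^2/2}f\le Ce^{-N_j/2}f.$$
For $N_0$ large we conclude as before, with $V=e^{-A_0}$ and $\log\wt\Lambda=\varphi(\log\Lambda)$.

\end{document}
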